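\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\let\Im\undefined \DeclareMathOperator{\Im}{Im}
\let\Re\undefined \DeclareMathOperator{\Re}{Re}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\title{Steepest descent for the $k$-periodic Aztec diamond\\ with arbitrary column weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Aztec diamond of size $n$ whose weights have period $k$ in one direction and are arbitrary, within fixed positive bounds, in the other. The genus of its spectral curve grows with $n$. Kuijlaars and Piorkowski left open the steepest descent analysis of this model, and we carry it out at non-real saddle points for every $k$. We find $k$ rough components. In each of them the local statistics agree with a Gibbs measure up to $O(1/n)$, and the height cumulants are those of the Gaussian free field up to harmonic terms. For stationary ergodic weights the components are deterministic, and they are given by a vector equilibrium problem built from the Lyapunov exponents of the transfer matrices.
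\end{abstract}

\section{Introduction}
\subsection{Motivation}

The doubly periodic Aztec diamond is the best understood dimer model in which all three phases of Kenyon, Okounkov and Sheffield \cite{KOS} appear. Its correlation kernel is a double contour integral, which can be written with matrix-valued orthogonal polynomials (MVOPs) \cite{DK21} or with Wiener--Hopf factors \cite{BD}. Berggren and Borodin \cite{BB} analysed this integral for generic weights with any two fixed periods, and Berggren and Nicoletti \cite{BN} found the height fluctuations. Other weights and domains are treated in \cite{BdT,BBG}. In these works the asymptotic analysis takes place on one fixed Riemann surface, where saddle points are located by counting the zeros of a meromorphic differential.

Kuijlaars and Piorkowski \cite[Section 2.3]{KP} pointed out that the double integral only needs periodicity in \emph{one} direction. They called the resulting model the $k$-periodic Aztec diamond, and left its asymptotic analysis open. The transfer matrices are now arbitrary non-commuting $k\times k$ matrices, and the genus is generically of order $n$. The Wiener--Hopf factors are the result of $n^2$ nonlinear moves, and no asymptotic formula for them is available.

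Non-periodic weights have since been studied in several special situations. Random layers of period one, whose transfer matrices commute, are the subject of \cite{BPZ,Z}. Shea \cite{Sh} glues two different two-periodic weightings. Moulard and Toninelli \cite{MT} study layered disorder on the torus through Lyapunov exponents, and Duits and Van Peski \cite{DVP} solve a model with independent Gamma weights. For general domains, Aggarwal \cite{Ag} proved universality of local statistics for uniform lozenge tilings. None of these results covers an arbitrary sequence of non-commuting transfer matrices.

In this paper we treat every $k$ and every bounded sequence of weights. We do not compute the Wiener--Hopf factors, and we do not count zeros. We show instead that the growth rate of the integrand satisfies a maximum principle on a strip made of $k$ half-planes. It is in general discontinuous where two half-planes meet, but subharmonicity of matrix norms forces the jump to have a favourable sign. The maximum principle then produces the contours. For ergodic weights the same sign condition is the variational condition of an equilibrium problem, and so it determines the asymptotics of the Wiener--Hopf factors.

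\subsection{The weighted Aztec diamond}

Fix $k\ge2$ and $\Lambda>1$, and let $n=kN$. For $1\le x\le n$, \emph{column} $x$ consists of weights $\alpha_{u,x},\beta_{u,x},\gamma_{u,x}\in[\Lambda^{-1},\Lambda]$, $u\in\mathbb Z$, which are $k$-periodic in $u$. Nothing else is assumed. Constants $C,c>0$ may depend on $k$, $\Lambda$ and the compact sets at hand, but not on $n$ or the weights. Define operators on sequences by
\[
(B_xf)(u)=\gamma_{u,x}f(u)+\alpha_{u-1,x}f(u-1),\quad (D_xf)(u)=f(u)-\beta_{u-1,x}f(u-1).
\]
The Aztec diamond has black vertices $(x,u)$ with $1\le x\le n$, $0\le u\le n$, and white vertices $(x,u)$ with $0\le x\le n$, $1\le u\le n$. Its Kasteleyn matrix maps a function $g=(g_x(u))$ on black vertices to
\begin{equation}\label{K}
(Kg)_x=B_{x+1}g_{x+1}-D_xg_x ,
\end{equation}
where terms with $g_0$ or $g_{n+1}$ are omitted. The edge weights are the moduli of the entries of $K$. A perfect matching is drawn with probability $\mathbb P$ proportional to the product of its weights. By \cite{K97}, distinct edges $w_lb_l$ are all present with probability
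\begin{equation}\label{det}
\det\big(K(w_l,b_l)K^{-1}(b_l,w_{l'})\big)_{l,l'} .
\end{equation}

On sequences with $f(u+k)=zf(u)$, identified with $(f(1),\dots,f(k))$, the operators become $k\times k$ matrices. The matrices $B_x(z)$ and $D_x(z)^{-1}$ are $\phi^b$ and $\phi^g$ of \cite{KP}. With a superscript $v$ for the product over a period,
\[
\det B_x=\gamma_x^v-(-1)^k\alpha_x^v/z,\qquad \det D_x=1-\beta_x^v/z .
\]
We call $\beta_x^v$ the \emph{poles} and $(-1)^k\alpha_x^v/\gamma_x^v$ the \emph{zeros}. Put
\[
\Phi_x=B_1D_1^{-1}\cdots B_xD_x^{-1},\qquad W=\Phi_n .
\]
The switching rule of \cite{BD}, see \cite[Section 2.3]{KP}, rewrites $BD^{-1}$ as $\tilde D^{-1}\tilde B$ with positive weights, the same $\gamma$ and the same determinants. Moving every $D^{-1}$ to the left gives the Wiener--Hopf factorization
\[
W=\varphi_-\varphi_+,\qquad \varphi_-=\tilde D_1^{-1}\cdots\tilde D_n^{-1},\qquad \varphi_+=\tilde B_1\cdots\tilde B_n .
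\]
The new weights need not be bounded. We set
\begin{equation}\label{M}
P=z^N\varphi_-^{-1},\qquad M_x=P\Phi_x .
\end{equation}
If no pole is a zero, then $P$ is the MVOP of degree $N$ for $W$, up to a constant factor on the left \cite{KP}.

\subsection{Overview of the rest of the paper}
\begin{itemize}
\item Section~\ref{S2} states the results.
\item Section~\ref{S3} contains estimates on eigenvectors that are uniform in the genus.
\item Section~\ref{S4} proves the maximum principle and constructs the contours.
\item Section~\ref{S5} proves the results for arbitrary weights, and Section~\ref{S6} those for ergodic weights.
\end{itemize}

\section{Statement of results}\label{S2}
\subsection{The spectral strip}

A \emph{word} is a finite product $T$ of matrices $B$ and $D^{-1}$ with positive $k$-periodic weights, in which both kinds occur. Let $d(z)$ be the product of the determinants of its matrices $D$. Repeating $T$ periodically defines a periodic planar bipartite graph, a rail yard graph \cite{RY}, with characteristic polynomial $d(z)\det(\lambda-T(z))$. We use the following results of \cite{KOS}, see also \cite{KO}.
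\begin{itemize}
\item The zero set of this polynomial is a Harnack curve. It is irreducible, its singular points are real, and it meets each torus $|z|=r$, $|\lambda|=r'$ in at most two points, which are complex conjugates.
\item The mean of the logarithm of its modulus over such a torus is the free energy in the corresponding magnetic field. The ergodic Gibbs measure in that field is given by \eqref{det}, with $K^{-1}$ computed by Fourier transform over the torus.
\end{itemize}
In particular, the eigenvalues of $T(z)$ satisfy $|\lambda_1|>\dots>|\lambda_k|$ for non-real $z$. Let $\Pi^{(j)}(z)$ be the spectral projection for $\lambda_j$. We write
\[
z=e^\zeta,\quad \zeta=t+i\theta,\quad \cS=\{0<\theta<k\pi\},\quad \cS_j=\{(j-1)\pi<\theta<j\pi\},
\]
and $\cS^\circ=\bigcup_j\cS_j$. For $\zeta$ or $\bar\zeta$ in $\cS_j$ we put $\lambda(\zeta)=\lambda_j(z)$ and $\Pi(\zeta)=\Pi^{(j)}(z)$. Then
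\begin{equation}\label{mono}
\theta\mapsto|\lambda(t+i\theta)|\quad\text{is strictly decreasing on }(0,k\pi)\setminus\pi\mathbb Z .
\end{equation}
Indeed, the map is injective by the Harnack property. The direction follows by deforming to weights that do not depend on $u$, where the eigenvector is $e^{u\zeta/k}$. The line $\theta=j\pi$ lies over the half-axis $R_j=(-1)^j(0,\infty)$. For a path $\Gamma$ we abbreviate
\begin{equation}\label{oint}
\oint_\Gamma F\,d\zeta=\frac1{2\pi i}\Big(\int_\Gamma-\int_{\overline\Gamma}\Big)F\,d\zeta .
\end{equation}

Let $\Pi_x$ be the projection of the word $W_x=\Phi_x^{-1}W\Phi_x$. Then $\tilde\Pi=M_x\Pi_xM_x^{-1}$ is the projection of $\varphi_+\varphi_-$, and it does not depend on $x$. For $\zeta\in\cS^\circ$, let $\mathbb P_\zeta$ be the Gibbs measure attached to the torus through $(z,\lambda(\zeta))$, for the weights obtained by repeating the $n$ columns periodically. This measure is rough. It depends exponentially weakly on distant columns, see Lemma~\ref{bdd}(b), so the periodic extension plays no role.

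\subsection{Local statistics}

A prime on a function of $\zeta$ denotes $d/d\zeta=z\,d/dz$. Define
\begin{equation}\label{Y}
Y_x(\zeta)=\Tr\big(M_x^{-1}M_x'\,\Pi_x(\zeta)\big).
\end{equation}
The saddle point equation at the position $(x,ky)$ is $Y_x(\zeta)=y$. For uniform weights, with $\omega=e^{\zeta/k}$, it is the familiar equation $\frac{x\omega}{\omega+1}+\frac{(n-x)\omega}{\omega-1}=ky$. Our first result says that it matches $\cS^\circ$ asymptotically with a subset of the diamond.

\begin{proposition}\label{map}
Let $\cK\subset\cS^\circ$ be compact.
\begin{enumerate}
\item[\rm(a)] For each $\zeta\in\cK$ there are integers $0\le x\le n$ and $y$ with $|Y_x(\zeta)-y|\le C$.
\item[\rm(b)] Take any sequence of models with $n\to\infty$. Suppose that $Y_x(\zeta)-y=o(n)$ and $Y_{\hat x}(\hat\zeta)-\hat y=o(n)$ with $\zeta,\hat\zeta\in\cK$. Then $(x,ky)$ lies in $[0,n]^2$, at distance of order $n$ from its boundary. Moreover $\zeta-\hat\zeta\to0$ if and only if $|x-\hat x|+|y-\hat y|=o(n)$.
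\end{enumerate}
\end{proposition}

We call the positions that correspond to $\cS_j$ the $j$th \emph{rough component}. The name is justified by our main theorem.

\begin{theorem}\label{local}
Let $\cK\subset\cS^\circ$ be compact and $r\ge1$. There is $C=C(k,\Lambda,\cK,r)$ such that, for all $n$, all weights, all $\zeta\in\cK$ and all integers $0\le x\le n$ and $y$,
\[
|\mathbb P(\mathcal A)-\mathbb P_\zeta(\mathcal A)|\le C\,\frac{1+|Y_x(\zeta)-y|}{n}
\]
for every event $\mathcal A$ that depends on the edges of the diamond within distance $r$ of $(x,ky)$.
\end{theorem}

\subsection{Height fluctuations}

Call a white vertex $(x,u)$ a \emph{particle} if it is matched to a black vertex in column $x+1$. Particle counts on vertical segments are increments of the height function, up to sign and deterministic terms. Under $\mathbb P_\zeta$ there are on average $\theta/\pi$ particles per period. For $m\ge2$ put
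\[
\mathcal W_m=(-1)^{m-1}\sum_{c}\frac{\Tr\big(\tilde\Pi(\zeta_1)\tilde\Pi(\zeta_{c(1)})\cdots\tilde\Pi(\zeta_{c^{m-1}(1)})\big)}{\prod_{l=1}^m(z_l-z_{c(l)})},
\]
where $c$ runs over the cyclic permutations of $\{1,\dots,m\}$. These are correlators of the type introduced in \cite{BE}.

\begin{theorem}\label{gff}
Let $\cK\subset\cS_j$ be compact, $m\ge2$ and $\varepsilon>0$. For $1\le l\le m$ let $x_l$ and $y_l<\hat y_l$ be integers. Suppose that, as $y$ runs through $[y_l,\hat y_l]$, a solution of $Y_{x_l}(\zeta)=y$ traces an arc $\Gamma_l\subset\cK$, and that these arcs are at mutual distance at least $\varepsilon$. Let $H_l$ be the number of particles $(x_l,u)$ with $ky_l<u\le k\hat y_l$. Then the joint cumulant of $H_1,\dots,H_m$ equals
\[
\oint_{\Gamma_1}\!\cdots\oint_{\Gamma_m}\mathcal W_m\prod_{l=1}^m z_l\,d\zeta_l+o(1)
\]
as $n\to\infty$, uniformly in the weights and the segments. The functions $\mathcal W_2-(z_1-z_2)^{-2}$ and $\mathcal W_m$, $m\ge3$, are holomorphic for all $\zeta_l\in\cS_j\cup\overline{\cS_j}$, and locally bounded there uniformly in $n$ and the weights. Here the bar denotes the mirror image.
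\end{theorem}

The term $(z_1-z_2)^{-2}$ integrates to the increments of $\frac1{2\pi^2}\log\big|\frac{z_1-\bar z_2}{z_1-z_2}\big|$. This is the covariance of the Gaussian free field in the half-plane $e^{\cS_j}$. All other terms are harmonic in each endpoint. They cannot be dropped in general, since for doubly periodic weights they contain the discrete Gaussian of \cite{BN}.

\subsection{Ergodic weights}

Now let the columns form a stationary ergodic sequence indexed by $\mathbb Z$. This includes independent, quasi-periodic and periodic columns. Let $\ell_1(z)\ge\dots\ge\ell_k(z)$ be the Lyapunov exponents of $\Phi_m(z)$, and let $\rho_0$ be the law of $\beta^v_1$. We show in Lemma~\ref{lyap} and Section~\ref{S6} that there are probability measures $\rho_j$ on $R_j$ with
\begin{equation}\label{L}
L_j(z):=\int\log|z-s|\,d\rho_0(s)+\sum_{l\le j}\ell_l(z)=\int\log|z-s|\,d\rho_j(s)+\text{const}
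\end{equation}
for non-real $z$. The right-hand side extends $L_j$ to the plane. For $1\le j\le k-1$ the \emph{Lyapunov gap} $J_j=2L_j-L_{j-1}-L_{j+1}$ is bounded and non-negative on $R_j$.

Write $I(\mu,\nu)=-\iint\log|s-s'|\,d\mu\,d\nu$. Consider measures
\begin{equation}\label{con}
\nu_j=f_j\rho_j,\qquad 0\le f_j\le1,\qquad \int d\nu_j=1-\frac jk,\qquad 0\le j\le k,
\end{equation}
so that $\nu_0=\rho_0$ and $\nu_k=0$, and the energy
\begin{equation}\label{E}
\mathcal E(\nu)=\sum_{j=1}^{k-1}\Big(I(\nu_j,\nu_j)-I(\nu_{j-1},\nu_j)+\frac12\int J_jf_j^2\,d\rho_j\Big).
\end{equation}

\begin{theorem}\label{erg}
The energy \eqref{E} has a unique minimizer $\nu$ under \eqref{con}. Put $\mu_j^\xi=\xi\rho_j-\nu_j$ and
\[
\Upsilon_\xi(\zeta)=z\int\frac{d(\mu^\xi_j-\mu^\xi_{j-1})(s)}{z-s},\qquad\zeta\in\cS_j .
\]
\begin{enumerate}
\item[\rm(a)] Almost surely, $n^{-1}Y_{\lfloor\xi n\rfloor}\to\Upsilon_\xi$ locally uniformly on $\cS^\circ$, for all $\xi\in[0,1]$.
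\item[\rm(b)] For each $\zeta\in\cS^\circ$ the equation $\Upsilon_\xi(\zeta)=\eta$ has a unique real solution $(\xi,\eta)=\chi(\zeta)$. The map $\chi$ is a diffeomorphism from $\cS^\circ$ onto an open subset of $(0,1)\times(0,1/k)$ with $k$ components.
\item[\rm(c)] Almost surely, whenever $(x/n,y/n)\to\chi(\zeta)$, the probabilities of local events around $(x,ky)$ under $\mathbb P$ and $\mathbb P_\zeta$ differ by $o(1)$.
\end{enumerate}
\end{theorem}

For $\xi=0$, part (a) gives the asymptotics of the logarithmic derivative of the MVOP along each eigenvector of $W$. The first two terms of \eqref{E} are the Nikishin interaction known from banded Toeplitz matrices \cite{DK08}. The last term vanishes for periodic weights, since $J_j=0$ on the bands. A term of this form occurs in the theory of soliton gases \cite{KT}.

\begin{remark}
Our results concern saddle points in $\cS^\circ$, that is, with non-real $z$. We make no claim about the remaining positions, which include the frozen and smooth regions and the arctic curves.
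\end{remark}

\section{Auxiliary lemmas}\label{S3}
\subsection{Preliminaries}

We use two standard facts about holomorphic matrix functions near a real interval.
\begin{enumerate}
\item[(F1)] If $\|F\|\le A|\Im z|^{-m}$, then $\|F\|\le AC^m$ locally. To see this, apply the maximum principle to $(z-a)^m(z-b)^mF$ on the square with diagonal $[a,b]$.
\item[(F2)] Let $\|F_n\|\le C^n$ and $V_n=\frac1n\log\|F_n\|$. If $V_n$ has a finite limit off $\mathbb R$, this limit has a subharmonic extension. If $\limsup V_n\le V$ off $\mathbb R$ with $V$ subharmonic, then $\limsup\max_\cK V_n\le\max_\cK V$ for compact $\cK$ (Hartogs' lemma).
\end{enumerate}

Let $T$ be a word and $\Omega_j=\mathbb C\setminus(R_j\cup\{0\})$. The matrix $T^{[j]}=d\,\bigwedge^jT$ is a Laurent polynomial. For $z\in R_{j+1}$ and $1\le j\le k-1$, each of its factors is non-negative and irreducible with positive diagonal. For $B$ this holds because the corner entry enters $j\times j$ minors with the sign $(-1)^{j-1}$. For $D^{-1}$ it follows from Jacobi's formula for complementary minors, since conjugation by $\operatorname{diag}((-1)^u)$ turns $D(z)$ into a matrix $B((-1)^kz)$.

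By the Perron--Frobenius theorem, $\tau_j=d\lambda_1\cdots\lambda_j$ is therefore holomorphic and non-zero in $\Omega_j$. This is also true for $j=0,k$. The projection $Q^{(j)}=\Pi^{(1)}+\dots+\Pi^{(j)}$ is a linear function of the Perron projection of $T^{[j]}$, so it is holomorphic in $\Omega_j$ too. Hence
\[
E^{(j)}=\Pi^{(j)}+\Pi^{(j+1)},\qquad 0\le j\le k,\qquad \Pi^{(0)}=\Pi^{(k+1)}=0,
\]
is holomorphic across $R_j$.

Our paths meet the lines $\theta\in\pi\mathbb Z$ in finitely many points, near which they are vertical. Let $F=X(z)\Pi(\zeta)Z(z)$. Near such a point on $\theta=j\pi$, the pieces of $\Gamma$ and $\overline\Gamma$ in \eqref{oint} add up to one arc across $R_j$ with integrand $XE^{(j)}Z$. We always read \eqref{oint} in this way, and call $XE^{(j)}Z$ the \emph{block form} of $F$. Where the block forms are holomorphic, Cauchy's theorem lets us deform $\Gamma$ in $\cS$ and slide its endpoints along $\partial\cS$. For the vertical path from $t$ to $t+ik\pi$ we get $\frac1{2\pi i}\int_{|z|=e^t}XZ\,dz/z$.

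\subsection{Words with arbitrary positive weights}

A \emph{site} of a word is a place between two cyclically consecutive factors. Each site has its own projection $\Pi=\psi\psi^*$, where $\psi$ and $\psi^*$ are right and left eigenvectors of the cyclically shifted word. They extend to sequences with multipliers $z$ and $1/z$. On each $\cS_j$ we choose them holomorphic with $\psi^*\psi=1$ and $\psi^*\psi'=0$, and we extend them to the mirror image by conjugation. If $T_1$ is the part of the word between two sites, then
\begin{equation}\label{mult}
T_1\psi_{\rm right}=e^{S}\psi_{\rm left},\qquad S'=Y[T_1]:=\Tr(T_1^{-1}T_1'\,\Pi_{\rm right}).
\end{equation}
The second identity follows by differentiating the first. The quantity $Y[\cdot]$ is additive under concatenation. Let $\delta$ be the distance from $\zeta\in\cS_j$ to $\partial\cS_j$.

\begin{lemma}\label{univ}
For every word, site and $u$, the following hold on $\cS^\circ$ with $C=C(k)$.
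\begin{enumerate}
\item[\rm(a)] $\psi(u+1)/\psi(u)$ and $\psi^*(u)/\psi^*(u+1)$ lie in the upper half-plane.
\item[\rm(b)] $|\Pi_{uu}|\le C/\delta$.
\item[\rm(c)] $|(\log\psi(u))'|+|(\log\psi^*(u))'|\le C/\delta^2$ for $1\le u\le k$.
\item[\rm(d)] If $T_1$ has $m$ factors, then $|Y[T_1]|\le Cm/\delta^2$ and $\Im Y[T_1]\ge-C/\delta^2$.
\end{enumerate}
\end{lemma}

Part (a) is a form of Sturm's oscillation theorem. The polygons in the proof of (d) are those of the circle pattern in \cite{KLRR}.

\begin{proof}
(a) No component vanishes identically on $\cS_j$ and no ratio is constant there. Otherwise, by irreducibility, all $k$ eigenvectors would lie in one hyperplane. So for $\zeta$ outside a nowhere dense set, all ratios at all sites are finite and non-real. Fix such a $\zeta$. Let $\angle$ be the unsigned angle, and put $\Theta(f)=\sum_{u=1}^k\angle(f(u-1),f(u))$.

If $f=Bg$, then $f(u)$ lies strictly inside the angle between $g(u-1)$ and $g(u)$. The triangle inequality gives $\Theta(f)\le\Theta(g)$. If $f=Dg$, then $g(u)$ lies strictly between $g(u-1)$ and $f(u)$, so
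\[
\angle(g(u-1),g(u))+\angle(g(u),f(u))\le\angle(g(u-1),f(u-1))+\angle(f(u-1),f(u)).
\]
Summing over a period gives $\Theta(g)\le\Theta(f)$. In both cases, equality forces all steps of $f$ and $g$ to turn in the same direction. For an eigenvector, $\Theta$ returns to its value after going once around the word. So equality holds throughout, and the imaginary parts of all ratios have the same sign.

Suppose that one ratio is real or infinite somewhere in $\cS_j$. By the open mapping theorem its imaginary part changes sign across an arc, and then so do all the others. At a generic point of the arc all ratios are real, and so is their product $z$. This is impossible. The common sign is found by deforming to weights that do not depend on $u$. Transposition and $u\mapsto-u$ give the claim for $\psi^*$.

(b) Insert at the site the diagonal matrix with $e^\epsilon$ in position $u$ and $1$ elsewhere. This multiplies the weights of some edges at one vertex by $e^\epsilon$. So the $\epsilon$-derivative of the free energy lies in $[0,1]$. For the torus through $(z,\lambda(\zeta))$, Jensen's formula and \eqref{mono} show that this derivative is $\oint_{[t,\zeta]}\Pi_{uu}\,d\zeta$. On $\cS_j$ this is, up to a constant, $1/\pi$ times the imaginary part of a primitive of $\Pi_{uu}$. The gradient estimate for bounded harmonic functions gives (b).

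(c) A holomorphic function with values in a half-plane bounded by a line through $0$ has logarithmic derivative $O(1/\delta)$. The normalization gives
\[
(\log\psi(v))'=\sum_u\Pi_{uu}\,\big(\log(\psi(v)/\psi(u))\big)' ,
\]
and likewise for $\psi^*$. Now use (a) and (b).

(d) For a single factor, $(B\psi)(1)/\psi(1)$ and $(D\psi)(1)/\psi(1)$ take values in such half-planes. So (c) and \eqref{mult} give the first bound.

For the second, let $f=Bg$ be the eigenvectors on the two sides of a factor $B$, and let $f^*$ be the left eigenvector with $f^*f=1$. Put $a_u=\alpha_{u-1}f^*(u)g(u-1)$ and $b_u=\gamma_uf^*(u)g(u)$. The diagonal entries of $\Pi$ are $a_u+b_u$ at the left site and $b_u+a_{u+1}$ at the right site. They sum to $1$, and $Y[B]=-a_1$. For a finite sequence $p$ let $\mathsf A(p)=\frac12\sum_{u<v}\Im(\bar p_up_v)$, and let $\mathsf A_{\rm left},\mathsf A_{\rm right}$ be its values on the two diagonals. Comparing $\mathsf A(a_1,b_1,\dots,a_k,b_k)$ with $\mathsf A(b_1,a_2,\dots,b_k,a_1)$ gives
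\[
\Im Y[B]=\mathsf A_{\rm left}-\mathsf A_{\rm right}+\tfrac12\sum_u\big(\Im(\bar a_ub_u)-\Im(\bar b_ua_{u+1})\big).
\]
The sum is positive by (a). For $D$ the same identity holds and the sum is negative. Passing from $D$ to $D^{-1}$ changes the sign of $Y$ and exchanges the sites. So every factor satisfies $\Im Y\ge\mathsf A_{\rm left}-\mathsf A_{\rm right}$. These bounds telescope, and (b) finishes the proof.
\end{proof}

\subsection{Words with bounded columns}

\begin{lemma}\label{bdd}
Consider words made of columns with weights in $[\Lambda^{-1},\Lambda]$, and sites between columns.
\begin{enumerate}
\item[\rm(a)] $\|Q^{(j)}\|\le C$ on compact subsets of $\Omega_j$.
\item[\rm(b)] If two words agree for $m$ columns on both sides of a site, their projections $Q^{(j)}$ differ by at most $Ce^{-cm}$ on such sets.
\item[\rm(c)] Let $T=\Phi_x^{-1}\Phi_{\hat x}$ with $x<\hat x$, and let $\lambda_T$ be the eigenvalue function of the word $T$. On compact subsets of $\cS^\circ$,
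\[
\|T\Pi_{\hat x}\|\asymp|\lambda_T|,\qquad \|T^{-1}\Pi_x\|\asymp|\lambda_T|^{-1},\qquad Y_{\hat x}-Y_x=(\log\lambda_T)'+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On compact subsets of $R_{j+1}$, a product of $\binom kj$ consecutive factors of $T^{[j]}$ has all entries in $[1/C,C]$. So the Perron vectors have comparable entries, and by Birkhoff's contraction theorem (a) and (b) hold on these subsets.

Fix points $\zeta_j\in\cS_j$ and let $\mathsf m=\max_j\|\Pi(\zeta_j)\|$. Choose $l$ with $|\Pi_{ll}(\zeta_j)|\ge1/k$, and write
\[
\Pi_{uv}=\Pi_{ll}\,\frac{\psi(u)}{\psi(l)}\,\frac{\psi^*(v)}{\psi^*(l)} .
\]
Lemma~\ref{univ}(a),(b) give $\|\Pi\|\le C\mathsf m\,\delta^{-C}$ for bounded $t$. By (F1), the functions $Q^{(j)}/\mathsf m$ form a normal family in $\Omega_j$. If $\mathsf m\to\infty$ along a sequence of words, they tend to $0$ on $R_{j+1}$ and hence everywhere. This contradicts the definition of $\mathsf m$, and (a) follows. Part (b) then follows from the two-constants theorem.

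By (b), the eigenlines of $W$ and of $T$ at an intermediate site $x''$ are at distance at most $Ce^{-c\min(x''-x,\hat x-x'')}$. One column expands the two lines by factors whose logarithms differ by $C$ times this distance. These errors are summable, which gives the two norm estimates. The last claim follows from \eqref{mult}, since $\Re S-\log|\lambda_T|$ is harmonic and bounded.
\end{proof}

\begin{lemma}\label{lyap}
Take a sequence of words of $m\to\infty$ bounded columns. Along a subsequence, $\frac1m\log|z^m\tau_j|$ converges locally uniformly in $\Omega_j$ to a function $L_j=\int\log|z-s|\,d\rho_j+\mathrm{const}$, where $\rho_j$ is a probability measure on $R_j$. For $1\le j\le k-1$, the function $L_j-\log^+|z|$ is bounded and $2L_j\ge L_{j-1}+L_{j+1}$. The function $\ell=\lim\frac1m\log|\lambda|$ satisfies $\partial_\theta\ell<0$ on $\cS^\circ$.
\end{lemma}

\begin{proof}
The matrix $BD^{-1}$ and its inverse are holomorphic and uniformly bounded near $0$ and $\infty$. At $0$ this is seen by factoring the shift $f(u)\mapsto f(u-1)$ out of $B$ and $D$ on the right. Hence $z^mT^{[j]}$ is a polynomial. The logarithm of its spectral radius, divided by $m$, is subharmonic. It is at most $\log^+|z|+C$ everywhere and at least $\log^+|z|-C$ near $0$ and $\infty$. A subsequential limit has the same properties and is harmonic in $\Omega_j$, so it has the stated form.

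The inequality comes from $|\lambda_j|>|\lambda_{j+1}|$. It bounds $L_j$ from below near $R_j$, because $L_{j\pm1}$ are harmonic there. Finally, $\partial_\theta\ell\le0$ by \eqref{mono}. If it vanished at a point of $\cS_j$, then $L_j-L_{j-1}$ would be affine in $\log|z|$. This contradicts $\rho_j\ne\rho_{j-1}$.
\end{proof}

\subsection{The Wiener--Hopf factors}

\begin{lemma}\label{WH}
\begin{enumerate}
\item[\rm(a)] $M_x$ is a polynomial of degree $N$. On compact sets, $\|M_x\|\le C^n$ and $\|M_x^{-1}\|\le C^n|\Im z|^{-n}$. Near $0$ and $\infty$, we have $\|M_x^{\pm1}\|\le C^n\max(1,|z|)^{\pm N}$.
\item[\rm(b)] The functions $E_x^{(j)}M_x^{-1}$ and $D_x^{-1}E_x^{(j)}M_x^{-1}$ are holomorphic across $R_j$ for $1\le j\le k-1$. For $j=0$ they can be singular on $R_0$ only at the poles, and for $j=k$ on $R_k$ only at the zeros.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The switching rule writes $\Phi_x$ as $\tilde D_1^{-1}\cdots\tilde D_x^{-1}$ times $x$ matrices of type $B$. So $z^{-N}M_x$ is a product of $kN$ lower bidiagonal operators, and it is a polynomial of degree $N$ in $1/z$. Also
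\[
\det M_x=\prod_{i\le x}\big(\gamma_i^vz-(-1)^k\alpha^v_i\big)\prod_{i>x}(z-\beta_i^v).
\]
As power series in $1/z$, the matrices $\varphi_\pm$ have non-negative coefficients, and $\varphi_+\ge\Lambda^{-n}I$. Hence $\varphi_-\le\Lambda^nW$ coefficientwise, and $\|\varphi_-\|\le C^n$ on $|z|=2\Lambda^k$. By Cramer's rule the same bound holds for $P$, and then for $M_x$. So the coefficients of $M_x$ are at most $C^n$. Cramer's rule gives the bounds on $M_x^{-1}$.

(b) By (F1) and continuity in the weights, we may assume that no pole is a zero. Let $j\ge1$ and consider a pole on $R_j$. There $W_x^{-1}$ is holomorphic. Its restriction to the range of $E_x^{(j)}$ has determinant $\tau_{j-1}/\tau_{\min(j+1,k)}\neq0$. So $E^{(j)}_xW_x$ is holomorphic, and so is
\[
E_x^{(j)}M_x^{-1}=E_x^{(j)}W_x\cdot\Phi_x^{-1}M_n^{-1}.
\]
For $j\le k-1$ and a zero on $R_j$, the same argument applies to
\[
E_x^{(j)}M_x^{-1}=E_x^{(j)}W_x^{-1}\cdot(\Phi_x^{-1}W)P^{-1}.
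\]
Finally, $D_x^{-1}E_x^{(j)}M_x^{-1}=B_x^{-1}E_{x-1}^{(j)}M_{x-1}^{-1}$. Use the left side at a zero and the right side at a pole.
\end{proof}

\section{The contours}\label{S4}
\subsection{The inverse Kasteleyn matrix on the strip}

Let $b=(x,ky+v)$ be black and $w=(\hat x,k\hat y+\hat v)$ be white, with $1\le v,\hat v\le k$. With $s=e^\sigma$ and the standard basis $e_v$, define a row and a column vector by
\[
\mathbf c_b(\sigma)=s^y\,e_v^TD_x^{-1}(s)\Pi_x(\sigma)M_x^{-1}(s),\qquad
\mathbf a_w(\zeta)=z^{-\hat y}M_{\hat x}(z)\Pi_{\hat x}(\zeta)e_{\hat v} .
\]
Call $\theta=0$ the \emph{base line} if $x>\hat x$, and $\theta=k\pi$ otherwise. Put
\begin{equation}\label{A}
A_\zeta(b,w)=\oint\mathbf c_b\mathbf a_w\,d\sigma,\qquad
\mathbf c_b\mathbf a_w=s^{y-\hat y}e_v^TD_x^{-1}\Phi_x^{-1}\Phi_{\hat x}\Pi_{\hat x}e_{\hat v},
\end{equation}
along any path from the base line to $\zeta$. The path does not matter. Indeed, for $x>\hat x$ the matrix $D_x^{-1}\Phi_x^{-1}\Phi_{\hat x}$ is singular only at zeros, and for $x\le\hat x$ only at poles, so Lemma~\ref{WH}(b) applies.

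Take the path vertical. Then \eqref{A} is the inverse of \eqref{K} computed by Fourier transform in $u$, using the modes with $|\lambda|>|\lambda(\zeta)|$ to the right of $w$ and the others to the left. So $A_\zeta$ is the kernel of $\mathbb P_\zeta$.

Let $t_0$ be large. Let $\Gamma$ be a simple path through $\cS$ from $\theta=0$ to $\theta=k\pi$, inside $|t|<t_0$. Let $\Gamma'$ be a path through $\cS\cap\{|t|\le t_0\}$ from the point $t=t_0$ of the base line to its point $t=-t_0$. We assume \emph{general position}: the images of $\Gamma$ and $\Gamma'\cup\overline{\Gamma'}$ in the $z$-plane meet transversally, in finitely many non-real points.

\begin{lemma}\label{formula}
We have
\begin{equation}\label{Kinv}
K^{-1}(b,w)=\oint_{\Gamma'}\oint_\Gamma\frac{s\,\mathbf c_b(\sigma)\mathbf a_w(\zeta)}{z-s}\,d\zeta\,d\sigma+\sum_{\zeta\in\Gamma\cap\Gamma'}\pm A_\zeta(b,w),
\end{equation}
with the plus sign where $\Gamma'$ crosses $\Gamma$ from right to left.
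\end{lemma}

This is a version of the formulas in \cite{BD,BB,KP}. We include a direct proof.

\begin{proof}
By continuity we may assume that no pole is a zero. Let $q(s)$ be the polynomial part of $s^{-\hat y-1}M_{\hat x}(s)e_{\hat v}$. Let $\mathcal C_x$ be a positively oriented contour around the poles only if $x>\hat x$, and a negatively oriented contour around the zeros only if $x\le\hat x$. Define
\begin{equation}\label{g}
g_x(ky+v)=\frac1{2\pi i}\int_{\mathcal C_x}s^ye_v^TD_x^{-1}M_x^{-1}q\,ds .
\end{equation}
Applying $D_x$ or $B_x$ to $g_x$ replaces $D_x^{-1}M_x^{-1}$ by $M_x^{-1}$ or $M_{x-1}^{-1}$. The matrix $M_0^{-1}$ is regular at the zeros, and $M_n^{-1}$ is regular at the poles. So $(Kg)_x=0$ for $x\ne\hat x$. For $x=\hat x$ and $0\le y\le N-1$ the two contours combine into a large circle. There $s^yM_{\hat x}^{-1}q=s^{y-\hat y-1}e_{\hat v}+O(s^{-2})$. Hence $g=K^{-1}(\cdot,w)$.

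By Lemma~\ref{WH}(b), the integral \eqref{g} equals $\oint_{\Gamma'}s\,\mathbf c_b(\sigma)q(s)\,d\sigma$. The polynomial $q(s)$ is $\oint\mathbf a_w(\zeta)(z-s)^{-1}d\zeta$ over a vertical path far to the right. Moving this path to $\Gamma$ produces a residue $\mathbf a_w(\zeta)/s$ at each point $\zeta$ over $s$ to the right of $\Gamma$ or $\overline\Gamma$. Now $\mathbf c_b(\sigma)\mathbf a_w(\zeta)=0$ for distinct points over the same $s$, because $\tilde\Pi(\sigma)\tilde\Pi(\zeta)=0$. What remains is the integral of $\mathbf c_b\mathbf a_w$ over the part of $\Gamma'$ to the right of $\Gamma$. This is the sum in \eqref{Kinv}.
\end{proof}

\subsection{Landscapes}

For a function $U$ on $\cS^\circ$, define $U_j$ on $\mathbb C\setminus\mathbb R$ by $U_j(z)=U_j(\bar z)=U(\zeta)$ for $\zeta\in\cS_j$.

\begin{definition}
A \emph{landscape} with parameter $\eta\in\mathbb R$ is a harmonic function $U$ on $\cS^\circ$ with the following properties.
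\begin{enumerate}
\item[(L1)] For $1\le j\le k-1$, the function $U_j+U_{j+1}$ extends harmonically across $R_j$, and $|U_j-U_{j+1}|$ extends subharmonically.
\item[(L2)] $U_1$ extends subharmonically across $R_0$, and $U_k$ across $R_k$.
\item[(L3)] $U=\max(t,0)/k-\eta t+O(1)$ as $|t|\to\infty$, uniformly in $\theta$.
\end{enumerate}
\end{definition}

Multiplying $P$ on the left by a constant diagonal matrix does not change $Y_x$, $\mathcal W_m$ or \eqref{Kinv}. We use this freedom to make up for the lack of bounds on the weights of $\varphi_\pm$. Fix $j$ and $\zeta_0\in\cS_j$. Write $\tilde\Pi=\tilde\psi\tilde\psi^*$ with $\|\tilde\psi(\zeta_0)\|=1$, and divide row $l$ of $P$ by
\[
\max\big(|\tilde\psi(l;\zeta_0)|,\ \|\tilde\Pi(\zeta_0)\|^{-1}\big)\in[C^{-n},1].
\]
The bounds of Lemma~\ref{WH}(a) persist. By Lemma~\ref{univ}(b),(c), the new $\tilde\psi$ and $\tilde\psi^*$ are bounded on compact subsets of $\cS_j$. We call this the \emph{gauge of $\cS_j$}. By Lemma~\ref{bdd}(a) we may also take $\psi_x,\psi_x^*$ locally bounded on $\cS^\circ$. From \eqref{mult} we get
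\begin{equation}\label{F}
z^{-y}M_x\Pi_x=e^{F}\tilde\psi\psi_x^*,\qquad z^y\Pi_xM_x^{-1}=e^{-F}\psi_x\tilde\psi^*,\qquad F'=Y_x-y .
\end{equation}

\begin{lemma}\label{limit}
Take any sequence of models and positions with $n\to\infty$ and $y/n\to\eta$, in the gauge of $\cS_j$. Along a subsequence, the limits
\[
U^+=\lim\tfrac1n\log\|z^{-y}M_x\Pi_x\|,\qquad U^-=-\lim\tfrac1n\log\|z^y\Pi_xM_x^{-1}\|
\]
exist locally uniformly on $\cS^\circ$. Both are landscapes with parameter $\eta$, and $2\partial_\zeta U^\pm=\lim(Y_x-y)/n$. Moreover $U^-\le U^+$, with equality on $\cS_j$.
\end{lemma}

\begin{proof}
We have $Y_x=N-Y[\varphi_-]+Y[\Phi_x]$, so $|Y_x|\le Cn/\delta^2$. By Lemma~\ref{univ}(c), the norms of the vectors in \eqref{F} vary by bounded factors on compact subsets of each $\cS_l$. Together with Lemma~\ref{WH}(a), this gives the limits, their derivatives and (L3). So $U^+-U^-$ is constant on each $\cS_l$. The identity $\|M_x\Pi_x\|\,\|\Pi_xM_x^{-1}\|=\|\Pi_x\|\,\|\tilde\Pi\|$ gives the last claim.

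For $1\le l\le k-1$, the function $\Tr(E_x^{(l)}M_x^{-1}M_x')$ is holomorphic across $R_l$ by Lemma~\ref{WH}(b). It is real on $R_l$, and it is $O(n)$ by (F1). Hence $U^\pm_l+U^\pm_{l+1}$ extends harmonically.

Off the real axis, $\|M_xE^{(l)}_x\|$ is comparable to the larger of $\|M_x\Pi_x^{(l)}\|$ and $\|M_x\Pi_x^{(l+1)}\|$, by Lemma~\ref{bdd}(a). So (F2) shows that $\max(U^+_l,U^+_{l+1})$ extends subharmonically. The same argument for $E_x^{(l)}M_x^{-1}$ applies to $-\min(U_l^-,U_{l+1}^-)$. This proves (L1). Property (L2) follows from (F2) for $M_xE_x^{(0)}$ and $M_xE^{(k)}_x$.
\end{proof}

\subsection{The maximum principle}

Let $U$ be a landscape and $c\in\mathbb R$. The \emph{hills} $H_c$ consist of the points of $\cS$ that have a neighbourhood on which $\inf U>c$. The \emph{valleys} $V_c$ are defined by $\sup U<c$. These sets are open and disjoint. A point of the line $\theta=j\pi$ lies in $H_c$ exactly when the superharmonic extension of $\min(U_j,U_{j+1})$ exceeds $c$ there, and similarly for $V_c$.

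\begin{lemma}\label{max}
The function $U$ is unbounded on every component of $H_c$. No component of $V_c$ is relatively compact in $\cS$.
\end{lemma}

\begin{proof}
Let $O$ be a component of $H_c$ and $f=(U-c)1_O$. We claim that $f_1+\dots+f_k$ extends subharmonically to $\mathbb C\setminus\{0\}$. Each $f_j$ is subharmonic off the real axis. Near a real point the sum splits into pairs $f_j+f_{j+1}$ with the point on $R_j$, and possibly the single terms $f_1$ and $f_k$.

For a pair, write $U_j=h+w$ and $U_{j+1}=h-w$, with $h$ harmonic and $|w|$ subharmonic. Locally bounded subharmonic functions lie in $W^{1,2}_{\rm loc}$, and $|\nabla w|=|\nabla|w||$ almost everywhere. So the even functions $w,f_j,f_{j+1}$ also lie in $W^{1,2}_{\rm loc}$. For a test function $\phi\ge0$ and $\epsilon>0$, put
\[
p_l=\phi\min(f_l/\epsilon,1),\qquad p=p_j-p_{j+1}.
\]

At almost every real point all these functions have vertical limits, and the limit of $|w|$ is the value of its subharmonic extension. At such a point, if both $U_j$ and $U_{j+1}$ exceed $c$, then the point belongs to $H_c$. So either both $f_l$ equal $U_l-c$, or both vanish. If only $U_j$ exceeds $c$, then $0\le f_j\le2w$ and $f_{j+1}=0$, and symmetrically. In all cases
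\[
-C_\epsilon w^-\le p\le C_\epsilon w^+\qquad\text{almost everywhere on }\mathbb R,
\]
where $w^\pm=\max(\pm w,0)$. Let $\hat p$ be $p$ truncated to these bounds in the plane. It has compact support and the same trace as $p$. Since $h$ is harmonic, and $w$ is harmonic off the axis,
\[
\sum_{l=j,j+1}\int\nabla p_l\cdot\nabla U_l=\int\nabla p\cdot\nabla w=\int\nabla\hat p\cdot\nabla w=\int\nabla|\hat p|\cdot\nabla|w|\le0 .
\]
The left side is at least $\sum_l\int\min(f_l/\epsilon,1)\nabla\phi\cdot\nabla f_l$. Letting $\epsilon\to0$ gives $\int\nabla\phi\cdot\nabla(f_j+f_{j+1})\le0$, as required. For the single term $f_1$, test the locally bounded subharmonic function $(U_1-c)^+$ against $p_1$ and let $\epsilon\to0$. The term $f_k$ is similar. This proves the claim.

Suppose that $U$ is bounded on $O$. Then $\sum f_j$ is bounded and subharmonic, so it is constant. By (L3), $U\to+\infty$ at one end of the strip at least, and $f$ vanishes near that end. So $f\equiv0$, a contradiction.

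For a relatively compact component of $V_c$, apply the argument for pairs to $-U$, which also satisfies (L1). The single terms vanish near the axis. We obtain a non-zero subharmonic function with compact support, which is impossible.
\end{proof}

\begin{proposition}\label{contours}
Let $\zeta_*\in\cS^\circ$ be a critical point of a landscape $U$, and $c=U(\zeta_*)$. Then $0<\eta<1/k$, and $\zeta_*$ is non-degenerate. There are simple paths $\Gamma$ and $\Gamma'$ through $\zeta_*$ such that
\begin{itemize}
\item $\Gamma'$ joins the two ends of the strip, and $\Gamma'\setminus\{\zeta_*\}\subset H_c$;
\item $\Gamma$ joins $\theta=0$ to $\theta=k\pi$, its interior points other than $\zeta_*$ lie in $V_c$, and the extensions in {\rm(L2)} are less than $c$ at its endpoints.
\end{itemize}
Moreover, $U$ has no other critical point in $\cS^\circ$.
\end{proposition}

\begin{proof}
By (L3), $U$ is not constant on any $\cS_j$. So near $\zeta_*$ there are $m\ge2$ hill sectors that alternate with $m$ valley sectors. Two hill sectors cannot lie in the same component of $H_c$. Otherwise a Jordan curve in $H_c\cup\{\zeta_*\}$ would enclose a component of $V_c$, contrary to Lemma~\ref{max}.

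By (L1) and (L2), $U$ is bounded above on bounded sets. So Lemma~\ref{max} and (L3) show that each of these $m$ components contains an end of the strip at which $U\to+\infty$. Hence $m=2$ and $0<\eta<1/k$, and $\Gamma'$ exists.

The path $\Gamma'$ cuts $\cS$ into a lower and an upper part, each containing one valley sector. For small $\epsilon>0$, the lower sector meets a component of $V_{c-\epsilon}$. This component is bounded, lies below $\Gamma'$, and is not relatively compact. So it has points $t+i\theta$ with $\theta$ arbitrarily small. By (L2), near $\theta=0$ the function $U$ is the sum of a harmonic function and of $\int\log|\zeta-s|\,d\mu(s)$ with $\mu\ge0$ on the real line. Thus
\[
U(t+i\theta_1)\le U(t+i\theta)+C\theta\qquad\text{for }0\le\theta_1\le\theta .
\]
We can therefore finish with a vertical segment on which $U<c$. The upper half of $\Gamma$ is constructed in the same way.

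Suppose that there is a second critical point. We may assume that its value $c_2$ is at least $c$. Its path $\Gamma'$ must meet the path $\Gamma$ of $\zeta_*$. Since $H_{c_2}$ and $V_c$ are disjoint, this is only possible if the two critical points coincide.
\end{proof}

\section{Proofs of Proposition \ref{map} and Theorems \ref{local} and \ref{gff}}\label{S5}

We pass to subsequences freely. This is enough for the uniform statements, because a failure of uniformity would give a sequence of counterexamples.

\subsection{Proof of Proposition \ref{map}}

\begin{proof}
(a) We have $Y_0=N-Y[\varphi_-]$ and $Y_n=N+Y[\varphi_+]$. Lemma~\ref{univ}(d) gives
\begin{equation}\label{signs}
\Im Y_0\le C,\qquad \Im Y_n\ge-C,\qquad |Y_{x+1}-Y_x|\le C
\end{equation}
on $\cK$. So $|\Im Y_x(\zeta)|\le C$ for some $x$, and we let $y$ be the integer nearest to $\Re Y_x(\zeta)$.

(b) The limit $\zeta_*$ of $\zeta$ is a critical point of the landscape $U^+$ of Lemma~\ref{limit}. So $y/N$ stays away from $0$ and $1$ by Proposition~\ref{contours}. If $x/n\to0$ or $1$, then by \eqref{signs} the imaginary part of $\partial_\zeta U^+$ has one sign. This is impossible near a simple zero.

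If the two positions are $o(n)$ apart, their landscapes have the same gradient. Uniqueness of the critical point gives $\zeta-\hat\zeta\to0$. Conversely, if $\zeta-\hat\zeta\to0$, then
\[
Y_{\hat x}(\zeta)-Y_x(\zeta)=\hat y-y+o(n).
\]
Take imaginary parts. Lemma~\ref{bdd}(c) and the strict inequality in Lemma~\ref{lyap} give $\hat x-x=o(n)$, and then $\hat y-y=o(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

\begin{proof}
Put $\epsilon_n=(1+|Y_x(\zeta)-y|)/n$. We may assume that $\epsilon_n\to0$ and $\zeta\to\zeta_*\in\cS_j$. By Lemmas~\ref{bdd}(a) and \ref{WH}(b) and (F1), $A_\zeta(b,w)$ is bounded and Lipschitz in $\zeta$ for $b,w$ within distance $r$ of $(x,ky)$. By \eqref{det} and inclusion--exclusion, it suffices to prove that $K^{-1}(b,w)=A_\zeta(b,w)+O(\epsilon_n)$ for such $b,w$.

Work in the gauge of $\cS_j$. Then $\zeta_*$ is a critical point of both $U^+$ and $U^-$, with the same value $c$. It is non-degenerate, so $F$ in \eqref{F} has a critical point $\zeta_n=\zeta+O(\epsilon_n)$.

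Take $\Gamma$ from Proposition~\ref{contours} for $U^+$, and $\Gamma'$ for $U^-$. Since $U^-\le U^+$, they meet only at $\zeta_*$. Cut $\Gamma'$ at $t=\pm t_0$, with $t_0$ large, and continue it vertically to the base line. Hills and valleys are open, so the paths can be put in general position.

Near $\zeta_*$ use the coordinate $p$ defined by $F=F(\zeta_n)+np^2$, which converges along with $F/n$. In a small fixed disc we replace $\Gamma$ by a segment of $p\in i\mathbb R$ and $\Gamma'$ by a segment of $p\in\mathbb R$, both symmetric about $p=0$. The paths now cross once, at $\zeta_n$. The sum in \eqref{Kinv} is thus $A_{\zeta_n}(b,w)=A_\zeta(b,w)+O(\epsilon_n)$.

It remains to show that the double integral is $O(1/n)$. On the paths we have
\[
\|\mathbf a_w\|\le e^{nc+o(n)},\qquad \|\mathbf c_b\|\le e^{-nc+o(n)},
\]
and outside the disc both bounds improve by a factor $e^{-\epsilon n}$ for some $\epsilon>0$. In $\cS^\circ$ this follows from Lemma~\ref{limit}. Near the lines $\theta\in\pi\mathbb Z$ it holds for the block forms by (F2), since these are holomorphic and bounded by $C^n$. On $t=\pm t_0$ it follows from Lemma~\ref{WH}(a), as $0<\eta<1/k$. By general position $1/|z-s|$ is integrable. So the contribution in which one of the variables is outside the disc and its mirror image is exponentially small.

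In the remaining part, \eqref{F} shows that the integrand is $e^{F(\zeta)-F(\sigma)}/(z-s)$ times a uniformly bounded holomorphic function. If exactly one variable lies in the mirror disc, then $z-s$ is bounded away from $0$, and the two Gaussian integrals give $O(1/n)$. If both lie in the same disc, we obtain
\[
\iint e^{n(p^2-\hat p^2)}\Big(\frac{\text{const}}{p-\hat p}+O(1)\Big)dp\,d\hat p,\qquad p\in i\mathbb R,\quad \hat p\in\mathbb R .
\]
Here we used $|p|+|\hat p|\le2|p-\hat p|$. The first term is odd and integrates to zero. The second contributes $O(1/n)$.
\end{proof}

\subsection{Proof of Theorem \ref{gff}}

\begin{proof}
Work in the gauge of $\cS_j$. By \eqref{det}, the particles are determinantal with kernel $\mathsf L(w,\hat w)=(B_{x+1}K^{-1}(\cdot,\hat w))(u)$, where $w=(x,u)$. So the cumulant is
\begin{equation}\label{cum}
(-1)^{m-1}\sum_c\ \sum_{w_1,\dots,w_m}\ \prod_{l=1}^m\mathsf L(w_l,w_{c(l)}),
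\end{equation}
with $w_l$ running over the $l$th segment. Formula \eqref{Kinv} holds for $\mathsf L$ if the factor $D_x^{-1}$ is removed from $\mathbf c$ and from \eqref{A}. The base line is now $\theta=0$ for $x\ge\hat x$.

Let $w=(x,ky+v)$ and $\hat w=(\hat x,k\hat y+\hat v)$ lie on different segments, with actions $F,\hat F$ as in \eqref{F} and saddle points $\sigma_*,\zeta_*$. Take $\Gamma'$ from the landscape $U^-$ of $w$ and $\Gamma$ from the landscape $\hat U^+$ of $\hat w$. Choose each path so that it avoids the other saddle point. Put
\[
\Xi=\exp\Re\big(\hat F(\zeta_*)-F(\sigma_*)\big).
\]

We first show that the terms $A_\zeta$ at the crossings are exponentially smaller than $\Xi$. Suppose that $x\ge\hat x$, and let $T=\Phi_{\hat x}^{-1}\Phi_x$. Integrate \eqref{A} along the vertical segment below the crossing $\zeta$. By Lemma~\ref{bdd}(c) and \eqref{mono}, the integrand is at most
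\[
e^{o(n)}|z|^{y-\hat y}\,\|T^{-1}\Pi_{\hat x}(\zeta)\| .
\]
For the block forms this follows from (F2), because the bound holds on nearby vertical lines up to a factor $e^{\epsilon n}$ with $\epsilon$ arbitrarily small. Since $T^{-1}\Pi_{\hat x}=\Pi_xM_x^{-1}\cdot M_{\hat x}\Pi_{\hat x}$, we get
\[
|A_\zeta|\le\exp\big(n(\hat U^+(\zeta)-U^-(\zeta))+o(n)\big).
\]
This is exponentially smaller than $\Xi$, as $\zeta$ lies in a valley of $\hat U^+$ and on a hill of $U^-$. For $x<\hat x$ we integrate from above.

The double integral localizes as in the previous proof, and now $z-s$ stays away from $0$ near the saddle points. Laplace's method gives
\[
\mathsf L(w,\hat w)=\sum_{\sigma\in\{\sigma_*,\bar\sigma_*\}}\ \sum_{\zeta\in\{\zeta_*,\bar\zeta_*\}}
\mathsf g'_w(\sigma)\,\mathsf g_{\hat w}(\zeta)\,\frac{s\,\psi_x(v;\sigma)\,\tilde\psi^*(\sigma)\tilde\psi(\zeta)\,\psi_{\hat x}^*(\hat v;\zeta)}{z-s}+o\Big(\frac\Xi n\Big).
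\]
Here $\mathsf g'_w$ and $\mathsf g_{\hat w}$ are the Gaussian approximations of the local contributions to $\oint_{\Gamma'}e^{-F}d\sigma$ and $\oint_\Gamma e^{\hat F}d\zeta$.

Insert this in \eqref{cum}. The factors $\Xi$ cancel around a cycle, and there are $O(n^m)$ terms, so the errors add up to $o(1)$. Each $w_l$ carries one factor $\mathsf g$ and one factor $\mathsf g'$. Write $\zeta(y)$ for its saddle point. By Proposition~\ref{contours} we have $|Y_x'(\zeta(y))|\asymp n$.

Suppose that the two factors are taken at conjugate points. Their product is then a slowly varying amplitude of size $1/n$ times $\exp(\pm2i\Im F(\zeta(y)))$. The phase has $y$-derivative $\mp2\Im\zeta(y)$, which stays away from $2\pi\mathbb Z$. Summation by parts shows that these terms contribute $o(1)$.

Suppose that both factors are taken at $\zeta(y)$. Since $\Gamma'$ crosses the path $\Gamma$ of the same position from right to left, their product is
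\[
\frac1{(2\pi i)^2}\cdot\frac{-2\pi i}{Y_x'(\zeta)}=-\frac1{2\pi i}\frac{d\zeta}{dy}.
\]
At the mirror point it is the complex conjugate. So the sum over $y$ is a Riemann sum for $-\oint_{\Gamma_l}d\zeta_l$. The sum over $v$ gives $\psi_x^*\psi_x=1$. The factors $\tilde\psi^*\tilde\psi$ combine to the trace in $\mathcal W_m$, and the sign $(-1)^m$ reverses the differences in the denominator. This proves the formula.

It remains to prove the regularity. For $m=2$ it follows from $\Tr\tilde\Pi^2=1$ and $\Tr(\tilde\Pi\tilde\Pi')=0$. For $m\ge3$ the poles at $z_l=z_{l'}$ are simple. Their residues cancel between a cycle in which $l'$ follows $l$ and the cycle with $l$ and $l'$ exchanged. In our gauge $\tilde\Pi$ is locally bounded on $\cS_j$. So the uniform bounds hold away from the diagonals, and they extend to the diagonals by the maximum principle.
\end{proof}

\section{Proof of Theorem \ref{erg}}\label{S6}

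\begin{proof}
\emph{Step 1: Lyapunov exponents.} By Lemma~\ref{bdd}(a),(c), the singular values of $\Phi_m(z)$ are comparable to the moduli of its eigenvalues, for non-real $z$. Apply the Furstenberg--Kesten theorem to a countable dense set of $z$. It shows that, almost surely, the limits in Lemma~\ref{lyap} exist along the full sequence $\Phi_m$ and are given by \eqref{L}. Lemma~\ref{lyap} also gives the stated properties of $J_j$. It shows that the $\rho_j$ have finite logarithmic moments and that all energies in \eqref{E} are finite.

Fix such a realization, and any subsequence along which $g=\lim\frac1n\log\|P\Pi_0\|$ exists in some gauge. By Lemmas~\ref{bdd}(c) and \ref{limit}, the function $g+\xi\ell$ is a landscape with $\eta=0$ for every $\xi\in[0,1]$, and
\begin{equation}\label{Ylim}
n^{-1}Y_{\lfloor\xi n\rfloor}\to2\partial_\zeta(g+\xi\ell).
\end{equation}

\emph{Step 2: the measures $\nu_j$.} From \eqref{signs} we get
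\begin{equation}\label{ineq}
0\le\partial_\theta g\le-\partial_\theta\ell\qquad\text{on }\cS^\circ .
\end{equation}
The functions $g_j$ and $\ell_j$ are even, locally integrable, and harmonic off the real axis. Their Laplacians are therefore twice the weak limits of their normal derivatives. So \eqref{ineq} shows that $\Delta g_j=-2\pi\nu_j$ on $R_j$ for $1\le j\le k$, and that $\Delta g_1=2\pi\nu_0$ on $R_0$, where $0\le\nu_j\le\rho_j$ for all $j$. By (L1), $\Delta g_{j+1}=2\pi\nu_j$ on $R_j$.

Summing \eqref{Y} over the $k$ projections gives $(\log\det P)'$ for $x=0$. Hence $\Delta\sum_jg_j=2\pi\rho_0$, that is, $\nu_0-\nu_k=\rho_0$. This forces $\nu_0=\rho_0$ and $\nu_k=0$.

Near $0$ and $\infty$, the potentials of $\nu_j$ and $\rho_j-\nu_j$ are bounded above by their masses times $\log^+|z|$, plus a constant. Their sum is $\log^+|z|+O(1)$, so they satisfy the matching lower bounds. The same argument shows that they are locally bounded for $1\le j\le k-1$. By (L3) and Liouville's theorem,
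\begin{equation}\label{gj}
g_j(z)=\int\log|z-s|\,d(\nu_{j-1}-\nu_j)(s)+\text{const},\qquad \int d(\nu_{j-1}-\nu_j)=\frac1k .
\end{equation}
Thus $\nu$ satisfies \eqref{con}. Write $\nu_j=f_j\rho_j$, and use \eqref{gj} to define $G_j=g_{j+1}-g_j$ on $R_j$.

\emph{Step 3: the variational conditions.} Fix $1\le j\le k-1$ and $\xi\in[0,1]$. Near $R_j$ we can write $\xi J_j-G_j=a-b$, where $a,b$ are locally bounded subharmonic functions with $\Delta a=4\pi\xi\rho_j$ and $\Delta b=4\pi\nu_j$. By (L1), the function $|a-b|=2\max(a,b)-a-b$ is subharmonic. For such functions, the measures $\Delta\max(a,b)$ and $\Delta a$ agree on the set $\{a>b\}$, see \cite{BT}. Hence $\Delta a\ge\Delta b$ on this set, and symmetrically. So, $\rho_j$-almost everywhere and for all rational $\xi\in[0,1]$,
\[
\xi J_j>G_j\ \Rightarrow\ \xi\ge f_j,\qquad\qquad \xi J_j<G_j\ \Rightarrow\ \xi\le f_j .
\]
Taking $\xi$ slightly smaller or slightly larger than $f_j$, we obtain
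\begin{equation}\label{KKT}
J_jf_j>G_j\ \Rightarrow\ f_j=0,\qquad\qquad J_jf_j<G_j\ \Rightarrow\ f_j=1 .
\end{equation}

Let $\nu+\epsilon$ be another admissible vector, so that each $\epsilon_j$ has mass zero and $\epsilon_0=\epsilon_k=0$. By \eqref{gj},
\[
\mathcal E(\nu+\epsilon)-\mathcal E(\nu)\ge\sum_{j=1}^{k-1}\int(J_jf_j-G_j)\,d\epsilon_j+\frac12\sum_{j=1}^kI(\epsilon_j-\epsilon_{j-1},\epsilon_j-\epsilon_{j-1}).
\]
The first sum is non-negative by \eqref{KKT}. A non-zero signed measure of mass zero, with finite energy and finite logarithmic moment, has positive energy \cite{CKL}. So the second sum is positive unless $\epsilon=0$. Therefore $\nu$ is the unique minimizer. In particular it depends neither on the subsequence nor on the realization. Now \eqref{Ylim}, \eqref{gj} and \eqref{L} give (a).

\emph{Step 4: the rough components.} We have $\Im\Upsilon_\xi=-\partial_\theta(g+\xi\ell)$ and $\partial_\theta\ell<0$. So $\Upsilon_\xi(\zeta)=\eta$ has a unique real solution, which depends smoothly on $\zeta$. By \eqref{ineq} it has $\xi\in[0,1]$. By (a) and Proposition~\ref{map}(b), the map $\chi$ is injective and takes values in the open rectangle. Differentiating the equation gives
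\[
\Upsilon_\xi'(\zeta)\,d\zeta=d\eta-2\partial_\zeta\ell\,d\xi ,
\]
and $\Upsilon'_\xi(\zeta)\ne0$ by Proposition~\ref{contours}. So $\chi$ is a local diffeomorphism, and (b) follows. Part (c) follows from (a) and Theorem~\ref{local}.
\end{proof}

\end{document}
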